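\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mcg}{\mathrm{MCG}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Geometrically finite groups with undistorted cusps\\ are undistorted}
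\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a reducibly geometrically finite subgroup of the mapping class group is undistorted if and only if its cusp subgroups are. This extends theorems of Tang on affine diffeomorphism groups and of Udall on parabolically geometrically finite groups. We also prove a converse: a finitely generated subgroup is parabolically geometrically finite if and only if it is undistorted and each of its elements is pseudo-Anosov or has a power that is a multitwist.
\end{abstract}

\section{Introduction}

Let $S$ be a surface of finite type and complexity at least $2$. A finitely generated subgroup of the mapping class group $\mcg(S)$ is \emph{undistorted} if its word metric is comparable to the metric it inherits from $\mcg(S)$. This holds for convex cocompact subgroups \cite{FM} and multicurve stabilisers \cite{MM2}, and fails for Torelli groups \cite{BFP} and handlebody groups \cite{HH}.

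We are concerned with geometrically finite subgroups. Tang proved that a finitely generated group stabilising a Teichm\"uller disc is undistorted, and that its electrified Nielsen core quasi-isometrically embeds in the curve graph $\C(S)$ \cite{Tang}. The second property has since become a definition \cite{DDLS, Udall, ABD}. Let $G \leq \mcg(S)$ be finitely generated, and let $\cH$ be a finite collection of reducible subgroups of $G$, called \emph{cusp subgroups}. Write $\hG$ for the Cayley graph of $G$ with the cosets of these subgroups coned off. Then $G$ is \emph{reducibly geometrically finite} (RGF) if it is hyperbolic relative to $\cH$ and the orbit map $\hG \to \C(S)$ is a quasi-isometric embedding. It is \emph{parabolically geometrically finite} (PGF) if, in addition, each cusp subgroup is virtually a group of multitwists. The groups considered by Tang are PGF.

\begin{theorem}\label{thm:main}
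Let $G \leq \mcg(S)$ be reducibly geometrically finite relative to $\cH$. Then $G$ is undistorted if and only if every $H \in \cH$ is undistorted.
\end{theorem}

\begin{remark}
Loa proved undistortion for PGF free products of two multitwist groups \cite{Loa}. The closest earlier result is due to Udall, who proved it for all PGF groups on closed surfaces, and for RGF groups whose cusp subgroups are virtually \emph{strongly} undistorted \cite[Section 6]{Udall}. Roughly, that condition asks for word length in a cusp subgroup to be detected by the curve graphs of the pieces and annuli of a reducing multicurve. Theorem \ref{thm:main} replaces it by the necessary condition. It allows, for instance, full multicurve stabilisers and arbitrary undistorted reducible subgroups as factors in the free products of \cite[Theorems B and C]{ABD}.
\end{remark}

\begin{remark}
Relative hyperbolicity cannot be dropped. In Section \ref{sec:example} we exhibit a distorted group with undistorted cusp subgroups for which $\hG \to \C(S)$ is a quasi-isometric embedding.
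\end{remark}

Next, we ask whether undistortion is equivalent to geometric finiteness. Bestvina, Bromberg, Kent, and Leininger proved that the convex cocompact subgroups are exactly those that are finitely generated, undistorted, and purely pseudo-Anosov \cite{BBKL}. We extend this to groups containing twists.

\begin{theorem}\label{thm:pgf}
A finitely generated subgroup of $\mcg(S)$ is parabolically geometrically finite if and only if it is undistorted and each of its elements is pseudo-Anosov or has a positive power that is a (possibly trivial) multitwist.
\end{theorem}

Neither relative hyperbolicity nor finiteness of the number of cusps is assumed in the second condition. Affine diffeomorphisms satisfy the stated dichotomy, so the two properties established by Tang are in fact equivalent.

Both theorems come from results about a wider class of groups. A \emph{cusp} is a coset $P = gH$ with $H \in \cH$; its stabiliser is $G_P = gHg^{-1}$. Say that $(G,\cH)$ has \emph{isolated cusps} if the cusp subgroups are infinite and finitely generated, and every infinite reducible subgroup of $G$ lies in $G_P$ for exactly one cusp $P$.

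\begin{theorem}\label{thm:forward}
Suppose $(G,\cH)$ has isolated cusps and each $H \in \cH$ is undistorted. If $\hG \to \C(S)$ is a quasi-isometric embedding, then $G$ is undistorted and is hyperbolic relative to $\cH$.
\end{theorem}

\begin{theorem}\label{thm:converse}
Suppose $(G,\cH)$ has isolated cusps and each $H \in \cH$ is virtually abelian. If $G$ is undistorted, then it is RGF relative to $\cH$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may discard the finite members of $\cH$. The peripheral subgroups of a finitely generated relatively hyperbolic group are finitely generated and undistorted in it \cite{Osin}, which gives one implication. For the other, Lemma \ref{lem:rgf} shows that $(G,\cH)$ has isolated cusps, and so Theorem \ref{thm:forward} applies.
\end{proof}

The obstacle to Theorem \ref{thm:forward} is cancellation. A general cusp has large projections to infinitely many subsurfaces, and a neighbouring cusp might undo them. We show that it can only undo a negligible proportion. Here $\ell$ is the word metric on a cusp, and the remaining notation is explained in Section \ref{sec:background}.

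\begin{proposition}\label{prop:common}
Suppose $(G,\cH)$ has isolated cusps. There is a constant $b$ such that for every $\epsilon > 0$ there exists $C$ with
\[ \sum_{Y \subsetneq S} \big[ \min\{\dist_Y(x,y), \dist_Y(x',y')\} \big]_{4b} \ \leq\ \epsilon\,\big(\ell(x,y) + \ell(x',y')\big) + C \]
whenever $x,y \in P$ and $x',y' \in P'$ for distinct cusps $P, P'$.
\end{proposition}

Two ideas are borrowed from \cite{BBKL}: a path crosses overlapping subsurfaces one at a time, and linear progress in a subsurface produces a reducible element by pigeonholing at minimal complexity. We run this argument on two paths at once for Proposition \ref{prop:common}, and in the locally infinite graph $\hG$ for Theorem \ref{thm:converse}. We do not determine the distortion of an RGF group whose cusp subgroups are distorted, nor whether Theorem \ref{thm:converse} holds for all undistorted cusp subgroups.

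\section{Background}\label{sec:background}

We write $s \prec t$ if $s \leq Kt + K$ for a constant $K$ depending only on the surface, the groups, and the choices fixed in this section. Set $[t]_c = t$ if $t \geq c$, and $[t]_c = 0$ otherwise.

\subsection{Subsurface projections}

The surface $S$ is connected, orientable, and without boundary, and its complexity $\xi(S) = 3\cdot\mathrm{genus} + \#\mathrm{punctures} - 3$ is at least $2$. Fix a word metric $\dist$ on $\mcg(S)$. A subgroup is \emph{reducible} if it preserves a non-empty multicurve. There is a torsion-free normal subgroup of finite index in $\mcg(S)$ consisting of pure mapping classes \cite{Ivanov}. In particular, finite subgroups have order at most some $N_0$.

A \emph{domain} is an isotopy class of proper, connected, essential subsurface other than a pair of pants. For an annulus $Y$, we set $\xi(Y) = 0$ and let $\partial Y$ be its core curve. Let $\pi_Y$ be the subsurface projection to $\C(Y)$ \cite{MM2}. A multicurve \emph{cuts} $Y$ if its projection is non-empty, and \emph{misses} $Y$ otherwise. Domains $Y,Z$ \emph{overlap} if $\partial Y$ cuts $Z$ and $\partial Z$ cuts $Y$. If only the first holds, then $Y$ is properly nested in $Z$.

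Fix a marking $\mu$ and one of its base curves $\alpha_0$. For $x \in \mcg(S)$ put $\pi_Y(x) = \pi_Y(x\mu)$, and let $\dist_Y(\cdot,\cdot)$ be the diameter of the union of two projections. In $\C(S)$, which is Gromov hyperbolic \cite{MM1}, we let $x$ stand for the vertex $x\alpha_0$ and write $\dist_S$ for the distance.

\begin{theorem}[\cite{MM2, Behrstock, BBF}]\label{thm:facts}
There are integers $B, \chi \geq 1$ such that the following hold for all mapping classes $x,y$ and domains $Y,Z$.
\begin{enumerate}
\item Both $\dist_Y(x,y)$ and $\dist_S(x,y)$ are at most $B\,\dist(x,y) + B$. Disjoint multicurves that cut $Y$ have $\dist_Y \leq B$, as do $x$ and $x\alpha_0$ when the latter cuts $Y$. For a fixed multicurve $A$, the distance $\dist_Y(1,A)$ is bounded over all $Y$ cut by $A$.
\item (Behrstock inequality.) If $Y,Z$ overlap, and $a$ is a mapping class or a curve cutting both, then $\min\{\dist_Y(a,\partial Z), \dist_Z(a,\partial Y)\} \leq B$.
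\item (Bounded geodesic image.) A geodesic in $\C(S)$ whose vertices all cut $Y$ has projection of diameter at most $B$. If $Y$ is properly nested in $Z$ and $\dist_Y(x,y) > B$, then every geodesic from $\pi_Z(x)$ to $\pi_Z(y)$ passes within $B$ of $\pi_Z(\partial Y)$.
\item (Distance formula.) For each $c \geq B$, the quantities $\dist(x,y)$ and $\dist_S(x,y) + \sum_Y [\dist_Y(x,y)]_c$ agree up to additive and multiplicative errors depending on $c$.
\item The domains can be given $\chi$ colours so that distinct domains of the same colour overlap.
\end{enumerate}
\end{theorem}

Suppose $\dist_Y(x,y) > 3B$. Then every geodesic from $x$ to $y$ in $\C(S)$ has a vertex missing $Y$. Moreover,
\begin{equation}\label{eqn:near}
\dist_Z(x,\partial Y) \leq \dist_Z(x,y) + 2B \qquad \text{whenever $\partial Y$ cuts $Z$.}
\end{equation}
This follows from (2) if $Y$ and $Z$ overlap, and from (3) if they are nested.

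\subsection{Relative Cayley graphs}

Let $G \leq \mcg(S)$ be finitely generated, and let $\cH$ be a finite, possibly empty, collection of infinite, finitely generated, reducible subgroups. Fix a finite symmetric generating set $X$ of $G$ that contains one for each $H \in \cH$. As our model for $\hG$ we take the Cayley graph of $G$ with respect to the disjoint union of $X$ and the sets $H \setminus \{1\}$. An edge at $x$ with label from $H$ \emph{lies in} the cusp $xH$. For $x,y$ in a cusp $gH$, let $\ell(x,y)$ be the word length of $x^{-1}y$ in $H$. This defines $\ell(e)$ for edges in cusps, and we put $\ell(e) = 1$ for $X$--edges.

All paths are edge paths in $\hG$, and subpaths are \emph{disjoint} if they share no edge. For a path $\sigma$ from $x$ to $y$, let $|\sigma|$ be its number of edges, and write $\dist_Y(\sigma) = \dist_Y(x,y)$ and $\dist_S(\sigma) = \dist_S(x,y)$. A geodesic in $\hG$ is called a \emph{relative geodesic}; it has at most one edge in each cusp.

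The group $G$ is hyperbolic relative to $\cH$ if and only if $\hG$ is hyperbolic and, for each $H \in \cH$ and each $n$, only finitely many $h \in H$ are joined to $1$ by a path of length at most $n$ with no edge in the cusp $H$ \cite[Proposition 4.28]{DGO}.

\begin{lemma}\label{lem:rgf}
If $G$ is RGF relative to $\cH$, then $(G,\cH)$ has isolated cusps.
\end{lemma}

\begin{proof}
A reducible subgroup has bounded orbits in $\C(S)$, and hence in $\hG$. An infinite subgroup of a relatively hyperbolic group either lies in some $G_P$ or contains an element acting loxodromically on $\hG$, and the stabilisers of distinct cusps have finite intersection \cite{Tukia, Bowditch, Osin}.
\end{proof}

When the cusps are isolated, each multicurve $A$ has at most one cusp $P$ for which $\Stab_G(A) \cap G_P$ is infinite. Indeed, $P$ must be the cusp whose stabiliser contains $\Stab_G(A)$. We denote it by $P(A)$ when it exists.

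Finally, fix an integer $L \geq B$ with the following properties, and set $b = 6L$.
\begin{itemize}
\item[(L1)] Every $X$--edge has $\dist_Y \leq L$ for all domains $Y$, and every edge has $\dist_S \leq L$.
\item[(L2)] Each cusp $P$ has a curve $\alpha_P$ such that, if $x,y \in P$ and $\dist_Y(x,y) > L$, then $\alpha_P$ misses $Y$ and every curve missing $Y$ is within $L$ of $x$ in $\C(S)$.
\end{itemize}
Any large enough $L$ will do. For (L2), let $A$ be a multicurve preserved by $H$, and let $\alpha_P$ be a component of $gA$, where $P = gH$. Since $gA = xA = yA$, Theorem \ref{thm:facts}(1) bounds $\dist_Y(x,y)$ whenever $gA$ cuts $Y$. Two curves missing the same domain are within $2$ of each other.

\section{Sublinear projections and cusps}

\subsection{Strides}

A \emph{stride} in a domain $Y$ is a subpath $\tau$ with $\dist_Y(\tau) \geq b$. Call a path \emph{tame} if for each domain $Y$ it has at most one edge $e_Y$ with $\dist_Y(e_Y) > L$, and $e_Y \neq e_Z$ whenever $Y$ and $Z$ overlap. Paths of $X$--edges are tame. By repeatedly cutting off a shortest initial stride, we find $m$ disjoint strides in $Y$ along any tame path $\sigma$, where
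\begin{equation}\label{eqn:strides}
\dist_Y(\sigma) \leq 2bm + b + [\dist_Y(e_Y)]_b.
\end{equation}
Here and below, the last term is omitted if $e_Y$ does not exist.

The order in the next lemma is that of \cite{BKMM}; compare \cite[Section 4]{BBKL}.

\begin{lemma}\label{lem:order}
Let $\sigma$ be a tame path from $x$ to $y$, and let $\cY$ be a set of pairwise overlapping domains, each with $\dist_Y(\sigma) \geq 4b$. Declare $Y < Z$ if $\dist_Y(y,\partial Z) \leq B$ and $\dist_Z(x,\partial Y) \leq B$. This is a total order which, up to reversal, depends only on $\cY$. There are disjoint subpaths $\sigma_Y$, appearing along $\sigma$ in this order, such that $\sigma_Y$ contains $m_Y$ disjoint strides in $Y$ with
\[ \dist_Y(\sigma) \leq 4b\, m_Y + 2[\dist_Y(e_Y)]_b. \]
\end{lemma}

\begin{proof}
By the Behrstock inequality, exactly one of $Y<Z$ and $Z<Y$ holds for distinct $Y,Z$. Let $z_0, \dots, z_n$ be the vertices of $\sigma$. Let $p(Y)$ be least such that $\dist_Y(x, z_{p(Y)+1}) > 2B+L$, and let $q(Y)$ be least such that $\dist_Y(z_{q(Y)}, y) \leq 2B+L$. Then $p(Y) < q(Y)$, and the subpath $\sigma_Y$ between these two vertices has $\dist_Y(\sigma_Y) \geq \dist_Y(\sigma) - b$. The stated inequality follows from \eqref{eqn:strides}.

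Suppose $Y<Z$, and put $p = p(Z)$. If $\dist_Z(x,z) > 2B$, then $\dist_Z(z,\partial Y) > B$, so $\dist_Y(z,\partial Z) \leq B$ and $\dist_Y(z,y) \leq 2B$. This applies to $z = z_{p+1}$. By tameness, the edge from $z_p$ to $z_{p+1}$ has $\dist_Y \leq L$ or $\dist_Z \leq L$, and in the second case the observation also applies to $z = z_p$. Either way $\dist_Y(z_p,y) \leq 2B+L$, and so $q(Y) \leq p(Z)$. Thus $<$ is a total order and the subpaths appear as claimed.

If $Y<Z<V$, then $\dist_Z(\partial Y,\partial V) > 2B$, whereas $\dist_Y(\partial Z,\partial V)$ and $\dist_V(\partial Y,\partial Z)$ are at most $2B$. So the middle term of each triple does not depend on $\sigma$, and this determines the order up to reversal.
\end{proof}

\subsection{Spans}

Call a non-empty finite family of domains \emph{linked} if any two members are equal or overlap, and some curve misses them all. The curves contained in its members (the cores, for annuli) then fill a domain $W$, and we say that the family \emph{spans} $W$. Each member $Y$ is equal to or nested in $W$, so $\partial Y$ and $\partial W$ are disjoint. A non-empty subfamily spans either $W$ or a domain of smaller complexity.

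If $\partial W$ cuts a domain $Z$, then so does $\partial Y$ for some member $Y$. Suppose not. Since $Z$ is not contained in any member, it is then missed by all the curves filling $W$, and hence by $\partial W$.

Let $\cF_T$ be the set of spans of linked families of domains $Y$, each of which has $\dist_Y(g,h) \geq b$ for some $g,h \in G$ of $X$--length at most $T$. This set is finite by the distance formula. If a path stays within $X$--distance $T$ of its initial vertex $z$, and contains strides whose domains span $W$, then $z^{-1}W \in \cF_T$.

\begin{lemma}\label{lem:span}
Given $U \in \N$ and a function $f \colon \N \to \N$, there exists $M_0$ with the following property. Let $Y_1, \dots, Y_M$ be a linked sequence with $M \geq M_0$, carrying weights $t_m \geq 0$ with $\sum t_m \leq UM$. Then there are $T \in \N$, a domain $W$, and $f(T)$ disjoint intervals of indices, each of which has total weight at most $T$ and splits into three consecutive intervals that all span $W$.
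\end{lemma}

\begin{proof}
We find a constant $M_j(U)$ that works when the whole sequence spans a domain $W$ with $\xi(W) \leq j$. Set $M_{-1}(U) = 1$, this case being vacuous. Given $j \geq 0$, put $R = M_{j-1}(12U)$, $T = 12UR$, and $M_j(U) = 12Rf(T)$.

Cut the sequence into blocks of $R$ terms, and group consecutive blocks into $q = \lfloor M/3R \rfloor \geq M/6R$ triples, ignoring any remainder. The total weight is at most $6URq$, so at least $q/2 \geq f(T)$ triples have weight at most $T$. If all blocks in these triples span $W$, we are done. Otherwise, some block has $R$ terms, weight at most $12UR$, and a span of smaller complexity, and we apply the inductive hypothesis to it.
\end{proof}

We shall apply this to the domains of a sequence of disjoint strides along a path. The \emph{weight} of a stride is the number of edges from its start to the start of the next stride, or its own length if it is the last.

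\subsection{Common projections}

\begin{proof}[Proof of Proposition \ref{prop:common}]
Let $\Sigma$ be the sum, and suppose $\Sigma > \epsilon(\ell(x,y) + \ell(x',y')) + C$. We derive a contradiction when $C$ is large. Choose a set $\cY$ of domains of one colour, each contributing to the sum, that accounts for at least $\Sigma/\chi$. By (L2), the curve $\alpha_P$ misses all of them, so $\cY$ is linked.

Join $x$ to $y$ by a path $\sigma$ of $X$--edges spelling a shortest word in the generators of the relevant cusp subgroup. Its vertices are distinct and lie in $P$. Define $\sigma'$ in $P'$ likewise. After reversing $\sigma'$ if necessary, Lemma \ref{lem:order} gives the same order on $\cY$ for both paths. It also provides, on each path, at least $\min\{\dist_Y(\sigma), \dist_Y(\sigma')\}/4b$ strides in $Y$. We obtain a linked sequence $Y_1, \dots, Y_M$ with $M \geq \Sigma/(4b\chi)$, such that both $\sigma$ and $\sigma'$ contain disjoint strides in $Y_1, \dots, Y_M$, in this order.

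Let $t_m$ be the sum of the weights of the two $m$th strides. Then $\sum t_m \leq |\sigma| + |\sigma'| \leq (4b\chi/\epsilon) M$, and $M \geq C/(4b\chi)$. So if $C$ is large, Lemma \ref{lem:span} applies with $f(T) = N_0|\cF_T|^2 + 1$. For each of the resulting intervals, let $z \in P$ and $z' \in P'$ be the initial vertices of its first strides on the two paths. Both $z^{-1}W$ and $z'^{-1}W$ lie in $\cF_T$. Hence more than $N_0$ intervals give the same pair $(z^{-1}W, z'^{-1}W)$.

Let $z_1, z_2, \dots$ be the vertices on $\sigma$ given by these intervals. The elements $z_i z_1^{-1}$ are distinct and preserve both $P$ and $W$. Thus $\Stab_G(\partial W) \cap G_P$ has more than $N_0$ elements, and is therefore infinite. The same holds for $P'$. This gives $P = P(\partial W) = P'$, a contradiction.
\end{proof}

\subsection{Abelian cusps}\label{sec:abelian}

For the rest of this section, assume that $(G,\cH)$ has isolated cusps and that each $H \in \cH$ is virtually abelian. Our goal is to bound projections along a relative geodesic sublinearly in its number of edges, however long those edges are.

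\begin{lemma}\label{lem:abelian}
Each cusp $P$ has a finite set $\cD(P)$ of domains, no two of which overlap, and distinct cusps have disjoint sets. If $L$ is large enough, then for all $x,y \in P$:
\begin{enumerate}
\item $\dist_Y(x,y) \leq L$ for every domain $Y \notin \cD(P)$;
\item $\ell(x,y) \leq L \max_{V \in \cD(P)} \dist_V(x,y) + L$;
\item if $W$ is a domain with $\Stab_G(\partial W) \cap G_P$ finite, then (2) holds with the maximum taken over those $V \in \cD(P)$ cut by $\partial W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H' \leq H$ be a pure abelian normal subgroup of finite index, and let $A$ be its canonical reduction system. On each component of $S \setminus A$, it induces either the trivial group or a cyclic group generated by a pseudo-Anosov \cite{BLM, Ivanov}. Let $\cD$ consist of the components of the second kind and the annuli about the curves of $A$. This set is $H$--invariant, so we may put $\cD(gH) = g\cD$. If $V \in \cD(P)$ then $P = P(\partial V)$, so distinct cusps have disjoint sets.

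For $V \in \cD$, let $f_V$ be the Dehn twist, or a mapping class supported on $V$ that induces the generator. Each $h \in H'$ is uniquely a product $\prod f_V^{n_V(h)}$, and the exponents are homomorphisms $H' \to \Z$. It suffices to prove the estimates for $(x,y) = (1,h)$ with $h \in H'$.

If $A$ cuts $Y$, then $\dist_Y(1,h)$ is bounded as in (L2). Any other $Y \notin \cD$ lies in a component where $H'$ acts trivially, or is properly nested in some $V \in \cD$. The powers of a pseudo-Anosov have uniformly bounded projections to proper subsurfaces (see \cite{KL}), so (1) follows.

For non-annular $V \in \cD$, we have $|n_V(h)| \prec \dist_V(1,h)$ since $f_V$ acts loxodromically on $\C(V)$ \cite{MM1}. For an annulus $V \in \cD$, we have
\[ |n_V(h)| \prec \dist_V(1,h) + \sum |n_{V'}(h)|, \]
summing over the non-annular $V' \in \cD$ adjacent to $V$. Indeed, $f_V$ acts loxodromically on $\C(V)$, each $f_{V'}$ acts on it isometrically, and the remaining factors fix a common curve crossing $V$. These bounds give (2).

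If $\partial W$ cuts an annulus in $\cD$, then it also cuts the adjacent non-annular members. So the exponents $n_V(h)$ for $V$ cut by $\partial W$ are linearly bounded by the maximum in (3). If they all vanish, then $h$ fixes $\partial W$, and so $h = 1$ by hypothesis. They therefore embed $H'$ in some $\Z^r$, and so bound its word length linearly. As $\cD$ has finitely many subsets, the constants do not depend on $W$.
\end{proof}

The proof of (2) also shows that every virtually abelian reducible subgroup is undistorted. We take $L$ as in the lemma from now on. Every relative geodesic $\sigma$ is then tame, because $e_Y$ can only lie in the cusp $P$ with $Y \in \cD(P)$. Define
\[ E(\sigma) = \max \{ \dist_Y(\tau) : \text{$Y$ a domain, $\tau$ a subpath of $\sigma$ not containing $e_Y$} \}, \]
where $\tau$ may be a single vertex. Note that $E(\sigma) \leq L|\sigma|$ if $|\sigma| \geq 1$.

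\begin{lemma}\label{lem:sandwich}
Let $\sigma = \sigma^-\sigma^0\sigma^+$ be a relative geodesic, and suppose each of $\sigma^\pm$ contains strides whose domains span $W$. Then every edge $e$ of $\sigma^0$ that does not lie in $P(\partial W)$ satisfies $\ell(e) \leq 4L(E(\sigma) + b)$.
\end{lemma}

\begin{proof}
We may assume that $e$ runs from $x$ to $y$ in a cusp $P$. By Lemma \ref{lem:abelian}(3), it suffices to show that $\dist_V(e) \leq 4E(\sigma) + b$ for each $V \in \cD(P)$ cut by $\partial W$. We may also assume $e = e_V$.

The path $\sigma^-$ contains a stride, starting at $z$ say, in one of the spanning domains $Y$ whose boundary cuts $V$. By \eqref{eqn:near},
\[ \dist_V(x,\partial W) \leq \dist_V(x,z) + \dist_V(z,\partial Y) + \dist_V(\partial Y,\partial W) \leq 2E(\sigma) + 3B. \]
Using $\sigma^+$, we obtain the same bound for $\dist_V(y,\partial W)$. Adding the two completes the proof.
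\end{proof}

\begin{lemma}\label{lem:sparse}
For every $\epsilon > 0$ there exists $C$ such that the following holds. If a relative geodesic $\sigma$ contains $M$ disjoint strides, in domains all missed by one curve, then $M \leq \epsilon|\sigma| + C$.
\end{lemma}

\begin{proof}
For $T \in \N$ put $T' = 4LT(LT+b)$. The $G$--stabiliser of any domain is finite or lies in some $G_P$, so it has finite diameter in $\hG$. Let $\Delta(T) \in \N$ bound these diameters over the finite set $\cF_{T'}$, and put $f(T) = |\cF_{T'}|(\Delta(T)+1) + 2$.

Suppose $M > \epsilon|\sigma| + C$, and keep only the strides of the most frequent colour. If $C$ is large, Lemma \ref{lem:span} gives a domain $W$ and $f(T)$ disjoint subpaths $\sigma^-\sigma^0\sigma^+$ of length at most $T$, in which all three parts contain strides spanning $W$. At most one of these subpaths has an edge in $P(\partial W)$; discard it. For each of the others, Lemma \ref{lem:sandwich} shows that $\sigma^0$ stays within $X$--distance $T'$ of its initial vertex $z$. Hence $z^{-1}W \in \cF_{T'}$.

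So more than $\Delta(T)+1$ of these vertices give the same domain $W_0 = z^{-1}W$. Any two of them satisfy $z^{-1}z' \in \Stab_G(W_0)$, and so are within $\Delta(T)$ of each other in $\hG$. This is impossible along a geodesic.
\end{proof}

Every domain is missed by a curve of its boundary, so \eqref{eqn:strides} gives the following.

\begin{corollary}\label{cor:E}
For every $\epsilon > 0$ there exists $C$ such that $E(\sigma) \leq \epsilon|\sigma| + C$ for all relative geodesics $\sigma$. \qed
\end{corollary}

Given a curve $v$, call an edge \emph{$v$--active} if it is a stride in some domain missed by $v$. By (L2), both endpoints of such an edge are within $L$ of $v$ in $\C(S)$. We next bound the total length of these edges, truncating each length at an arbitrary level $\theta$.

\begin{lemma}\label{lem:active}
There is a constant $N$ such that for every $\epsilon > 0$ there exists $C$ with
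\[ \sum_{\text{$v$--active } e \subseteq \sigma} \min\{\ell(e), \theta\} \ \leq\ \epsilon|\sigma| + C + N\theta \]
for all relative geodesics $\sigma$, curves $v$, and $\theta \geq 0$.
\end{lemma}

\begin{proof}
For each $v$--active edge, choose a domain as in the definition. Treating each colour separately, it suffices to bound the sum over a set $\cE$ of edges whose domains are linked. We do so with a constant $N^{(j)}$ when their span $W$ has $\xi(W) \leq j$, by induction on $j$. The base case $j = -1$ is $\cE = \emptyset$, with $N^{(-1)} = 0$. Put $n = N^{(j-1)} + 1$, and fix $\eta > 0$.

Write $\sigma = \sigma_1 \cdots \sigma_q \sigma_{q+1}$, where each of $\sigma_1, \dots, \sigma_q$ in turn is as short as possible subject to its $\cE$--edges spanning $W$, and those of $\sigma_{q+1}$ do not span $W$. After omitting at most one edge, the $\cE$--edges of each $\sigma_i$ have smaller span or are absent. By induction, there exists $C_1 = C_1(\eta)$ such that
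\begin{equation}\label{eqn:block}
\sum_{e \in \cE,\ e \subseteq \sigma_i} \min\{\ell(e), \theta'\} \leq \eta|\sigma_i| + C_1 + n\theta' \qquad \text{for all $\theta' \geq 0$.}
\end{equation}
Take $\theta' = \theta$ for $i = 1, q, q+1$, and for the subpath with an edge in $P(\partial W)$ if there is one. For any other $i$, Lemma \ref{lem:sandwich} and Corollary \ref{cor:E} show that every edge of $\sigma_i$ has
\[ \ell(e) \leq \theta_i := \eta\,|\sigma_{i-1}\sigma_i\sigma_{i+1}| + C_2, \]
where $C_2 = C_2(\eta)$. So \eqref{eqn:block} with $\theta' = \theta_i$ bounds the untruncated sum over $\sigma_i$. Altogether, the sum over $\cE$ is at most
\[ (1+3n)\,\eta|\sigma| + (q+1)(C_1 + nC_2) + 4n\theta. \]
Choose $\eta = \epsilon/(2+6n)$. Each of $\sigma_1, \dots, \sigma_q$ contains a stride in a domain missed by $v$, so Lemma \ref{lem:sparse} bounds the middle term by $\frac{\epsilon}{2}|\sigma| + C$ for a suitable $C$. We may thus take $N^{(j)} = 4n$, which is independent of $\epsilon$.
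\end{proof}

\section{Quasi-isometric embeddings}

We now combine these estimates with the distance formula.

\subsection{Proof of Theorem \ref{thm:forward}}

Assume that $(G,\cH)$ has isolated cusps and that each $H \in \cH$ is undistorted. We first treat paths along which only nearby edges can cancel.

\begin{lemma}\label{lem:local}
For every $R \in \N$ there exists $K$ such that the following holds. Let $\sigma = e_1 \cdots e_k$ be a path from $x$ to $y$ with at most one edge in each cusp. Suppose that whenever $\dist_Y(e_j) \geq b$ we have
\begin{itemize}
\item[(a)] $\dist_Y(e_j) \leq \dist_Y(\sigma) + \sum_{0 < |i-j| \leq R} \dist_Y(e_i) + 2b$, and
\item[(b)] $\dist_Y(e_i) < b$ for $|i-j| > R$.
\end{itemize}
Then $\sum_j \ell(e_j) \leq K(k + \dist(x,y))$.
\end{lemma}

\begin{proof}
Put $Q = 4R+2$ and $c = 4bQ$. Since the cusp subgroups are undistorted, the distance formula and (L1) give $K_1 = K_1(R)$ such that every edge satisfies
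\[ \ell(e) \leq K_1 + K_1 \sum_Y [\dist_Y(e)]_c. \]
If $\dist_Y(e_j) \geq c$, then by (a) either $\dist_Y(\sigma)$, or $\dist_Y(e_i)$ for some $0 < |i-j| \leq R$, is at least $\dist_Y(e_j)/Q \geq 4b$. Therefore
\[ [\dist_Y(e_j)]_c \leq Q[\dist_Y(\sigma)]_{4b} + Q \sum_{0<|i-j|\leq R} \big[\min\{\dist_Y(e_i), \dist_Y(e_j)\}\big]_{4b}. \]
Sum over the pairs $(j,Y)$ for which the left side is non-zero. By (b), each $Y$ occurs at most $Q$ times. A pair of edges contributes to the last term only if both lie in cusps, and these cusps are distinct. So Proposition \ref{prop:common} yields
\[ \sum_j \ell(e_j) \leq K_1k + K_1Q^2 \sum_Y [\dist_Y(\sigma)]_{4b} + K_1Q \Big( 4R\epsilon \sum_j \ell(e_j) + 2RCk \Big). \]
Take $\epsilon = 1/(8K_1QR)$, absorb the term containing $\epsilon$ into the left side, and apply the distance formula.
\end{proof}

Now suppose $\hG \to \C(S)$ is a quasi-isometric embedding. Let $\sigma = e_1 \cdots e_k$ be a relative geodesic with vertices $x_0, \dots, x_k$. These vertices form a uniform quasigeodesic in $\C(S)$. If $\dist_Y(e_j) \geq b$, then by (L2) all curves missing $Y$ are within $L$ of $x_j$. This gives (b) once $R$ is large.

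Put $p = \max\{0, j-R-1\}$ and $q = \min\{k, j+R\}$. If $p > 0$, a geodesic in $\C(S)$ from $x_0$ to $x_p$ stays uniformly close to $\{x_0, \dots, x_p\}$, by stability of quasigeodesics. For large $R$, it therefore has no vertex missing $Y$. Hence $\dist_Y(x_0,x_p) \leq b$, which also holds if $p = 0$. Likewise $\dist_Y(x_q,x_k) \leq b$, and (a) follows from the triangle inequality.

As $k \prec \dist_S(\sigma) \prec \dist(x_0,x_k)$, the lemma gives $\sum_j \ell(e_j) \prec \dist(x_0,x_k)$. This sum bounds the $X$--distance from $x_0$ to $x_k$, and so $G$ is undistorted.

It remains to check relative hyperbolicity. The graph $\hG$ is hyperbolic since it quasi-isometrically embeds in $\C(S)$. Suppose $1 \neq h \in H$ is joined to $1$ by a path of length at most $n$ with no edge in $H$. After shortening, the path has at most one edge in each cusp. Close it up with an edge in $H$. The resulting loop satisfies (a) and (b) with $R = n+1$, by the triangle inequality. Thus $\ell(1,h) \leq K(n+1)$, which leaves finitely many possibilities for $h$. \qed

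\subsection{Proof of Theorem \ref{thm:converse}}

We work under the assumptions of Section \ref{sec:abelian}, and suppose that $G$ is undistorted. By Theorem \ref{thm:forward} and (L1), it suffices to prove that $|\sigma| \prec \dist_S(\sigma)$ for all relative geodesics $\sigma$.

Let $\sigma$ run from $x$ to $y$, and put $D = \dist_S(\sigma)$. Choose a geodesic $\Gamma = (v_0, \dots, v_D)$ from $x$ to $y$ in $\C(S)$. Call an edge of $\sigma$ \emph{active} if it is $v_i$--active for some $i$. The endpoints of active edges are within $L$ of $\Gamma$.

\begin{lemma}\label{lem:count}
There is a constant $K \geq 1$, independent of $\sigma$, such that
\[ |\sigma| \leq K(D+1) + K \sum_{e \text{ active}} \ell(e). \]
\end{lemma}

\begin{proof}
Since $G$ is undistorted, $|\sigma| \prec D + \sum_Y [\dist_Y(\sigma)]_{4b}$. Apply Lemma \ref{lem:order} to the domains of one colour that contribute to this sum. Each such $Y$ is missed by some vertex $v_{i(Y)}$. If $[\dist_Y(e_Y)]_b \neq 0$, then $e_Y$ is active and $\dist_Y(e_Y) \leq L\,\ell(e_Y)$. By tameness, these edges are distinct. So this colour contributes at most
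\[ 4b \sum_Y m_Y + 2L \sum_{e \text{ active}} \ell(e). \]

Suppose $i(Z) \geq i(Y) + 3$. Then $v_0, \dots, v_{i(Y)}$ all cut $Z$, and so $\dist_Z(x,\partial Y) \leq 3B$. This rules out $\dist_Z(y,\partial Y) \leq B$, whence $Y<Z$. Let $\tau_i$ be the smallest subpath containing all $\sigma_Y$ with $i(Y) = i$. We have shown that $\tau_i$ and $\tau_{i'}$ are disjoint when $|i-i'| \geq 3$, so $\sum |\tau_i| \leq 3|\sigma|$. Applying Lemma \ref{lem:sparse} to each $\tau_i$ gives $\sum_Y m_Y \leq 3\epsilon|\sigma| + C(D+1)$. Sum over the colours, and take $\epsilon$ small enough to absorb the multiple of $|\sigma|$.
\end{proof}

Given $\eta > 0$, put $\theta = \eta|\sigma| + C_\eta$. We choose $C_\eta \geq 1$, independently of $\sigma$, to be at least the constant of Lemma \ref{lem:active} for $\epsilon = \eta$, and so that $\theta \geq L(2E(\sigma) + b) + L$. The latter is possible by Corollary \ref{cor:E}. Call an edge $e$ of $\sigma$ \emph{long} if $\ell(e) > \theta$.

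Long edges are active. Indeed, Lemma \ref{lem:abelian}(2) gives a domain $V$ with $\dist_V(e) > 2E(\sigma) + b$. Then $e = e_V$, so $\dist_V(\sigma) \geq \dist_V(e) - 2E(\sigma) \geq b$, and some vertex of $\Gamma$ misses $V$.

\begin{lemma}\label{lem:proper}
There is a non-decreasing function $\Phi$ such that $|\sigma| \leq \Phi(\dist_S(\sigma))$ for all relative geodesics $\sigma$.
\end{lemma}

\begin{proof}
For any curve $v$, Lemma \ref{lem:active} bounds the sum of $\min\{\ell(e),\theta\}$ over the $v$--active edges of $\sigma$ by $(N+1)\theta$. Hence there are at most $J = (N+1)(D+1)$ long edges. Removing them leaves at most $J+1$ subpaths $\sigma'$. Their endpoints are within $L$ of $\Gamma$, so $\dist_S(\sigma') \leq D + 2L$, and all their edges have $\ell(e) \leq \theta$. Lemma \ref{lem:count}, applied to $\sigma'$, now gives
\[ |\sigma'| \leq K(D+2L+1)\big(1 + (N+1)\theta\big). \]
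Thus $|\sigma| \leq K_D\,\theta = K_D(\eta|\sigma| + C_\eta)$, where $K_D$ depends on $D$ but not on $\eta$. Take $\eta = 1/(2K_D)$.
\end{proof}

Choose an integer $\delta$ so that geodesic triangles in $\C(S)$ are $\delta$--thin, and put $\kappa = L + 2\delta$.

\begin{lemma}\label{lem:split}
There is a constant $K'$ such that either $|\sigma| \leq K'(D+1)$, or some vertex of $\sigma$ is within $\kappa$ of a vertex $v_i$ with $4\kappa \leq i \leq D - 4\kappa$.
\end{lemma}

\begin{proof}
Suppose the second alternative fails. Any vertex of $\sigma$ within $\kappa$ of $\Gamma$ is then within $5\kappa$ of $x$ or $y$ in $\C(S)$, and so is at most $F = \Phi(5\kappa)$ edges from an end of $\sigma$. We may assume $|\sigma| > 2F+2$. Let $\sigma'$ be obtained by deleting $F+1$ edges from each end. No vertex of $\sigma'$ is within $\kappa$ of $\Gamma$, so $\sigma'$ contains no long edge of $\sigma$.

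The endpoints of $\sigma'$ are within $\rho = L(F+1)$ of $x$ and $y$ in $\C(S)$. A geodesic joining them lies in the $2\delta$--neighbourhood of the union of $\Gamma$ and the $\rho$--balls about $x$ and $y$. The endpoints of an edge that is active for $\sigma'$ are within $\kappa$ of this union, but not of $\Gamma$. They are therefore within $\rho + \kappa$ of $x$ or $y$. By Lemma \ref{lem:proper}, there are at most $F' = 2\Phi(\rho+\kappa) + 1$ such edges. Lemma \ref{lem:count} gives
\[ |\sigma| - 2F - 2 \leq K(D + 2\rho + 1) + KF'(\eta|\sigma| + C_\eta). \]
None of $F$, $F'$, $\rho$ depends on $\eta$, so we may take $\eta = 1/(2KF')$.
\end{proof}

Finally, put $K'' = (3\kappa+2)K'$. We show by induction on $D$ that
\[ |\sigma| \leq K'' \max\{D - 3\kappa, 1\}. \]
This is clear in the first case of Lemma \ref{lem:split}. In the second, cut $\sigma$ at the given vertex. The two pieces have $\dist_S$ at most $i + \kappa$ and $D - i + \kappa$ respectively, and both bounds are less than $D$. By induction,
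\[ |\sigma| \leq K''(i - 2\kappa) + K''(D - i - 2\kappa) \leq K''(D - 3\kappa), \]
as required. \qed

\subsection{Proof of Theorem \ref{thm:pgf}}

A PGF group is undistorted by Theorem \ref{thm:main}, since its cusp subgroups are virtually abelian. By Lemma \ref{lem:rgf}, each reducible element of infinite order lies in some $G_P$, and so has a power that is a multitwist.

Conversely, suppose $G$ is undistorted and its elements satisfy the dichotomy. In view of Theorem \ref{thm:converse}, we need only find a collection $\cH$ of virtual multitwist groups for which $(G,\cH)$ has isolated cusps.

Let $G_0$ be the intersection of $G$ with the pure normal subgroup of Section \ref{sec:background}, and let $R \leq G$ be infinite and reducible. On each component of the complement of its canonical reduction system, $R \cap G_0$ induces either the trivial group or a group containing a pseudo-Anosov \cite{Ivanov}. The dichotomy excludes the latter. So $R \cap G_0$ is an abelian group of multitwists about a single multicurve.

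For a non-trivial multitwist $f \in G_0$, let $Z(f)$ be the stabiliser in $G_0$ of its support. This group is abelian by the previous paragraph, so it is the centraliser of $f$ in $G_0$. If $1 \neq g \in Z(f)$, then $Z(f) \leq Z(g)$, and by symmetry $Z(f) = Z(g)$. Let $H(f)$ be the stabiliser in $G$ of the multicurve formed by the supports of all elements of $Z(f)$. It is reducible, so $H(f) \cap G_0 = Z(f)$. Hence $H(f)$ is virtually a group of multitwists. It equals the normaliser of $Z(f)$ in $G$, and is its own normaliser.

If $R$ is reducible and contains $f$, then $R \cap G_0 \leq Z(f)$. So $rZ(f)r^{-1} = Z(rfr^{-1}) = Z(f)$ for all $r \in R$, which gives $R \leq H(f)$. Thus every infinite reducible subgroup lies in exactly one of the groups $H(f)$. We can take $\cH$ to be a set of conjugacy representatives of these groups, provided there are finitely many classes.

To prove this, we use the notation of Section \ref{sec:background} with no cusp subgroups. Let $\gamma$ be a curve about which $f$ twists the most, say $r \geq 1$ times in absolute value. We have $\dist_\gamma(1,f^n) \geq nr - O_f(1)$. As there are finitely many $\mcg(S)$--orbits of multicurves, we also have $\dist(1,f^n) \leq K_1nr + O_f(1)$, with $K_1$ independent of $f$. Since $G$ is undistorted, for large $n$ a shortest path of $X$--edges from $1$ to $f^n$ has length at most $K_2\,\dist_\gamma(1,f^n)$, with $K_2$ independent of $f$.

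By \eqref{eqn:strides}, this path contains at least $\dist_\gamma(1,f^n)/4b$ disjoint strides in the annulus about $\gamma$. One of them has length at most $T = \lceil 4bK_2 \rceil$, so the annulus is a $G$--translate of a member of the finite set $\cF_T$. Now $\gamma$ determines $H(f)$, as the unique maximal reducible subgroup containing $\Stab_G(\gamma)$. Hence there are finitely many conjugacy classes. \qed

\subsection{A distorted example}\label{sec:example}

The group below is a standard Bestvina--Brady group. Its two cusp subgroups share a multitwist, so its cusps are not isolated.

\begin{proposition}
There is a finitely generated distorted subgroup $G \leq \mcg(S)$, with a pair $\cH$ of undistorted reducible subgroups, such that $\hG \to \C(S)$ is a quasi-isometric embedding.
\end{proposition}

\begin{proof}
Let $a_1, a_2, a_3, a_4$ be a geodesic in $\C(S)$, and let $t_i$ be the $n$th power of the Dehn twist about $a_i$. For large $n$, the group $\Lambda = \langle t_1, \dots, t_4 \rangle$ is the right-angled Artin group on a path with four vertices \cite{Koberda}, and is undistorted \cite{Runnels}. Let $G$ be the kernel of the map $\Lambda \to \Z$ sending each $t_i$ to $1$. It is finitely generated and quadratically distorted in $\Lambda$ \cite{Tran}, and hence distorted in $\mcg(S)$.

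For $j = 2,3$, put $\Lambda_j = \langle t_{j-1}, t_j, t_{j+1} \rangle$ and $H_j = G \cap \Lambda_j$, and let $\cH = \{H_2,H_3\}$. The group $H_j$ fixes $a_j$. It is undistorted, being the graph of a homomorphism $\langle t_{j-1}, t_{j+1} \rangle \to \langle t_j \rangle$ inside the retract $\Lambda_j$. Now $\Lambda$ is the amalgam of $\Lambda_2$ and $\Lambda_3$ over $\langle t_2,t_3 \rangle$, and this edge group surjects onto $\Z$. So $G$ acts on the Bass--Serre tree with one orbit of edges, and $\hG$ is quasi-isometric to this tree.

Write $g \in G$ as $u_0s_1u_1 \cdots s_mu_m$ with $m$ minimal, where $u_i \in \langle t_2,t_3 \rangle$ and $s_i$ is a non-zero power of $t_1$ or $t_4$. Call $i$ a \emph{switch} if $s_i$ and $s_{i+1}$ twist different curves. Then $g$ moves the base edge of the tree by at most the number of switches plus $2$. We may assume $m \geq 2$. Let $\gamma_i$ be the image under $u_0s_1 \cdots u_{i-1}$ of the curve twisted by $s_i$. Consecutive curves $\gamma_i, \gamma_{i+1}$ intersect, by minimality of $m$. At a switch they are a translate of the filling pair $\{a_1, a_4\}$.

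Suppose $s_i$ is a power of $t_1$; the other case is symmetric. Then $(\gamma_{i-1}, \gamma_i, \gamma_{i+1})$ is a translate of $(\beta, a_1, s_i\beta')$, where each of $\beta,\beta'$ has the form $t_2^pa_4$, or $t_3^qa_1$ with $q \neq 0$. Both have $\dist_{a_1}(\cdot, a_3) \leq B$, by disjointness for the first form and by the Behrstock inequality for the second. So $\dist_{\gamma_i}(\gamma_{i-1},\gamma_{i+1}) > 4B$ if $n$ is large. By induction on $|i-j|$, the Behrstock inequality shows that $\gamma_i$ intersects $\gamma_j$, and projects to $\C(\gamma_j)$ within $B$ of the neighbour $\gamma_{j\pm1}$ on its own side. Hence $\dist_{\gamma_j}(\gamma_i,\gamma_l) > 2B$ for all $i<j<l$.

It follows that every $\gamma_j$ is disjoint from some vertex of a geodesic from $\gamma_1$ to $\gamma_m$. Moreover, a curve disjoint from $\gamma_i$ and $\gamma_l$ is disjoint from all the curves in between, so no switch lies between them. The length of this geodesic is therefore at least the number of switches. Since $\gamma_1$ and $\gamma_m$ are uniformly close to $\alpha_0$ and $g\alpha_0$ respectively, the result follows.
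\end{proof}

\begin{thebibliography}{BKMM12}
\small

\bibitem[ABD$^+$26]{ABD} T.~Aougab, H.~Bray, S.~Dowdall, H.~Hoganson, S.~Maloni, and B.~Whitfield, \emph{Constructing reducibly geometrically finite subgroups of the mapping class group}, Groups Geom. Dyn. (2026), online first; arXiv:2501.13234.

\bibitem[Beh06]{Behrstock} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006).

\bibitem[BKMM12]{BKMM} J.~Behrstock, B.~Kleiner, Y.~Minsky, and L.~Mosher, \emph{Geometry and rigidity of mapping class groups}, Geom. Topol. \textbf{16} (2012).

\bibitem[BBF15]{BBF} M.~Bestvina, K.~Bromberg, and K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES \textbf{122} (2015).

\bibitem[BBKL20]{BBKL} M.~Bestvina, K.~Bromberg, A.~E.~Kent, and C.~J.~Leininger, \emph{Undistorted purely pseudo-Anosov groups}, J. Reine Angew. Math. \textbf{760} (2020).

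\bibitem[BLM83]{BLM} J.~Birman, A.~Lubotzky, and J.~McCarthy, \emph{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. \textbf{50} (1983).

\bibitem[Bow12]{Bowditch} B.~H.~Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012).

\bibitem[BFP11]{BFP} N.~Broaddus, B.~Farb, and A.~Putman, \emph{Irreducible Sp-representations and subgroup distortion in the mapping class group}, Comment. Math. Helv. \textbf{86} (2011).

\bibitem[DGO17]{DGO} F.~Dahmani, V.~Guirardel, and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017).

\bibitem[DDLS24]{DDLS} S.~Dowdall, M.~G.~Durham, C.~J.~Leininger, and A.~Sisto, \emph{Extensions of Veech groups II: Hierarchical hyperbolicity and quasi-isometric rigidity}, Comment. Math. Helv. \textbf{99} (2024).

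\bibitem[FM02]{FM} B.~Farb and L.~Mosher, \emph{Convex cocompact subgroups of mapping class groups}, Geom. Topol. \textbf{6} (2002).

\bibitem[HH12]{HH} U.~Hamenst\"adt and S.~Hensel, \emph{The geometry of the handlebody groups I: distortion}, J. Topol. Anal. \textbf{4} (2012).

\bibitem[Iva92]{Ivanov} N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. \textbf{115}, Amer. Math. Soc., 1992.

\bibitem[KL08]{KL} A.~E.~Kent and C.~J.~Leininger, \emph{Shadows of mapping class groups: capturing convex cocompactness}, Geom. Funct. Anal. \textbf{18} (2008).

\bibitem[Kob12]{Koberda} T.~Koberda, \emph{Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom. Funct. Anal. \textbf{22} (2012).

\bibitem[Loa21]{Loa} C.~Loa, \emph{Free products of abelian groups in mapping class groups}, arXiv:2103.05144.

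\bibitem[MM99]{MM1} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999).

\bibitem[MM00]{MM2} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem[Osi06]{Osin} D.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006).

\bibitem[Run21]{Runnels} I.~Runnels, \emph{Effective generation of right-angled Artin groups in mapping class groups}, Geom. Dedicata \textbf{214} (2021).

\bibitem[Tan21]{Tang} R.~Tang, \emph{Affine diffeomorphism groups are undistorted}, J. Lond. Math. Soc. \textbf{104} (2021).

\bibitem[Tra17]{Tran} H.~C.~Tran, \emph{Geometric embedding properties of Bestvina--Brady subgroups}, Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem[Tuk94]{Tukia} P.~Tukia, \emph{Convergence groups and Gromov's metric hyperbolic spaces}, New Zealand J. Math. \textbf{23} (1994).

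\bibitem[Uda26]{Udall} B.~Udall, \emph{Combinations of parabolically geometrically finite groups and their geometry}, Groups Geom. Dyn. \textbf{20} (2026), 905--969.

\end{thebibliography}

\end{document}
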